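# ISOSPIN-RESOLVED $\Sigma_c\Sigma_c$ DIBARYONS FROM THE QCD SUM RULES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive QCD sum rules for $\Sigma_c\Sigma_c$ dibaryons of definite isospin, with the operator product expansion (OPE) given in closed form up to dimension 16. The previously reported absence of a $J^P=1^+$ state results from a current that vanishes by Fermi statistics. The scalar state reported at 4.89 GeV is an average over two isospins. For the three S-wave channels $I(J^P)=0(0^+)$, $1(1^+)$ and $2(0^+)$ we obtain $4.70\pm0.09$, $4.81\pm0.10$ and $4.98\pm0.13$ GeV. The scalar splitting, $0.28\pm0.08$ GeV, is driven by the mixed condensate. Three negative-parity masses and all six residues are also obtained. Recombining the isospins reproduces the earlier scalar and pseudoscalar masses to 0.03 GeV.

## 1 Introduction

Two-baryon forces depend strongly on isospin: the isoscalar two-nucleon channel has a bound state, while the isovector channel has none. A $\Sigma_c\Sigma_c$ pair has three S-wave channels, $I(J^P)=0(0^+)$, $1(1^+)$ and $2(0^+)$. They have been studied with meson exchange and chiral effective theory [1–5]. These studies generally favour binding for $I=0$, weaker binding for $I=1$, and little or none for $I=2$.

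The QCD sum rule analysis of Wang and Wang [6] reached a different picture. It found one scalar state 20 MeV below threshold, and it inferred from a vanishing correlator that there is no $1^+$ state. Its spectral densities were too long to print. The same group has treated $\Lambda_c\Lambda_c$ and, recently, $\Lambda_c\Sigma_c$ [7], and has used isospin-projected currents for pentaquarks [8]. To our knowledge, no $\Sigma_c\Sigma_c$ sum rule with definite isospin has been given.

We supply these sum rules, keeping the same set of condensates as Ref. [6]. The calculation combines three known tools: the quark-exchange decomposition of the cluster model [9], the loop rules for valence bonds [10], and configuration-space methods for sunrise diagrams [11]. Together they reduce the OPE to one table of rational numbers.

Section 2 contains the derivation, Sect. 3 the masses and their interpretation, and Sect. 4 a summary.

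## 2 The QCD sum rules for the dibaryon states

We consider the correlators

$$\Pi^I_\Gamma(p)=i\int d^4x\,e^{ip\cdot x}\langle0|T\,J^I_\Gamma(x)J^{I\dagger}_\Gamma(0)|0\rangle,\qquad J^I_\Gamma=\sum_{m,m'}\langle1m;1m'|II_3\rangle\,\eta_m^TC\Gamma\eta_{m'} .\tag{1}$$

Here $\eta_0=\varepsilon^{ijk}(u^{iT}C\gamma_\mu d^j)\gamma^\mu\gamma_5c^k$, and $\eta_{\pm1}$ follow on replacing $ud$ by $uu/\sqrt2$ and $dd/\sqrt2$. The light quarks are massless.

**Allowed isospins.** The $\eta_m$ anticommute, so $\eta_m^TC\Gamma\eta_{m'}=-\eta_{m'}^T(C\Gamma)^T\eta_m$. The matrix $C\Gamma$ is antisymmetric for $\Gamma=1,\gamma_5,\gamma_5\gamma_\alpha$, which therefore allow only $I=0,2$. It is symmetric for $\Gamma=\gamma_\alpha,\sigma_{\alpha\beta}$, which allow only $I=1$.

The dibaryon currents $J_5,\dots,J_8$ of Ref. [6] all have the form $\eta_0^TC\Gamma\eta_0$. Since $\langle10;10|10\rangle=0$, their axial-vector current $J_7$ is the zero operator and carries no information about the $1^+$ spectrum. The other three are mixtures:

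$$\eta_0^TC\Gamma\eta_0=-\sqrt{\tfrac13}\,J^0_\Gamma+\sqrt{\tfrac23}\,J^2_\Gamma,\qquad \Pi_{5,6,8}=\tfrac13\Pi^0_\Gamma+\tfrac23\Pi^2_\Gamma .\tag{2}$$

We use $\Gamma=\gamma_5$ for $0^+$ and $\Gamma=1$ for $0^-$, with $\langle0|J|Z\rangle=\lambda$. For $I=1$ we use $\Gamma=\sigma_{\alpha\beta}$. It couples to $1^+$ states through $\lambda(p_\alpha\epsilon_\beta-p_\beta\epsilon_\alpha)/M$ and to $1^-$ states through the dual tensor.

**Contractions.** In a fixed gluon field there are $4!\,2!=48$ Wick contractions. The current is invariant under exchange of the two baryons and of the light quarks inside either baryon. This leaves one direct contraction $D$, one charm exchange $H$, and four equal light-quark exchanges $X$.

The flavour factor is 1 for $D$ and $H$. For $X$ it is $\langle(1+\boldsymbol\tau\cdot\boldsymbol\tau')/2\rangle$. Inside an isovector diquark, $\boldsymbol\tau$ projects onto the diquark isospin. Extracting a colour factor $1/3$ from each exchange, we obtain

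$$\Pi^I=\Pi_D-\frac13\Pi_H-\frac43f_I\,\Pi_X,\qquad f_I=\frac{I(I+1)-2}{4}=-\frac12,\ 0,\ 1 .\tag{3}$$

Equations (2) and (3) hold to all orders. In particular, light-quark exchange drops out for $I=1$.

**Propagators.** Take a separation $r$ along Euclidean time and put $z=m_cr$. Write each Dirac index as chirality $\otimes$ spin. Let $\rho_\pm$ flip the chirality, and set $\rho_1=\rho_++\rho_-=\gamma_4$. With the colour matrices $\mathbf F_\pm=g_s(\mathbf B\pm\mathbf E)/m_c^2$, the fixed-point-gauge propagators [6,12] become

$$S_q\gamma_4=\frac1{2\pi^2r^3}\Big[1+\varepsilon\rho_1+a\,\boldsymbol\sigma\cdot(\mathbf F_++\mathbf F_-)\Big],$$

$$S_c\gamma_4=\frac{m_c^2}{4\pi^2r}\Big[K_2+K_1\rho_1+\frac{zK_1}4\boldsymbol\sigma\cdot(\mathbf F_++\mathbf F_-)+\frac{zK_0}2\boldsymbol\sigma\cdot(\mathbf F_+\rho_++\mathbf F_-\rho_-)\Big].\tag{4}$$

The $K_n=K_n(z)$ are modified Bessel functions, $a=z^2/8$, and

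$$\varepsilon=\zeta z^3\Big(1-\frac{\omega z^2}{16}+\frac{\xi z^4}{48}\Big),\qquad \zeta=-\frac{\pi^2\langle\bar qq\rangle}{6m_c^3},\quad \omega=\frac{m_0^2}{m_c^2},\quad \xi=\frac{\langle g_s^2GG\rangle}{48m_c^4},$$

with $\langle\bar qg_s\sigma Gq\rangle=m_0^2\langle\bar qq\rangle$. A field strength can be contracted in two ways.

- It can pair with another one: $\langle F^{ai}_\pm F^{bj}_\pm\rangle=\xi\delta^{ab}\delta^{ij}$ and $\langle F_+F_-\rangle=0$.
- A light line can absorb $F_\pm^{ai}$ into the mixed condensate. Its bracket in Eq. (4) is then replaced by $\chi T^a\sigma^i\rho_\pm$, with $\chi=\zeta\omega z^3/8$.

Either way, two lines are joined by the chromomagnetic operator $O_{ij}=T_i\cdot T_j\,\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j$. We also include the averaged $G^2$ term of the charm propagator [12], which gives

$$K_2\to K_2-\frac{\xi z^3K_1}{12},\qquad K_1\to K_1+\frac{\xi z^2(4K_1-zK_0)}{12}.$$

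As in Ref. [6], we assume vacuum saturation and allow at most one open field strength per line. We keep the orders $1,\omega,\omega^2,\xi$ at each power of $\zeta$, which reaches dimension 16. Radiative corrections and the $G^3$ and $g_s^2\langle\bar qq\rangle^2$ terms are omitted.

**Chiral structure.** A Fierz rearrangement gives $\eta_L\propto q_L(q_Rc_R)$, with the bracket in a spin singlet. The Dirac wave function of $\eta_L$ with spin $s$ is thus

$$\tfrac1{\sqrt2}(1+P_{12})\,|LRR\rangle\,|s\rangle_1|0\rangle_{23},\tag{5}$$

where quark 3 is the charm quark. The wave function of $\eta_R$ is its parity image.

Our currents are $\eta_L\eta_L\pm\eta_R\eta_R$. The two baryon spins form a singlet for the spin-0 currents and a triplet for the tensor. We write $\kappa=\boldsymbol\sigma\cdot\boldsymbol\sigma'=-3$ or $1$ for these cases, so that $\kappa^2=3-2\kappa$.

The correlators of the components with parity $\pm$ are $C_A\pm C_B$. In part $A$ ($LL\to LL$) no charm line flips chirality. In part $B$ ($LL\to RR$) both flip in the same direction. Source and sink each contain two left-handed and two right-handed light quarks, so the number $\nu$ of flipped light lines is 0, 2 or 4.

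Each free baryon supplies a factor 96. The spinor trace and the baryon exchange supply a factor 8. Hence $C_{A,B}=288\,m_c^4\,\Phi_{A,B}/(\pi^{12}r^{14})$, where

$$\begin{aligned}\Phi=\sum_{\nu=0,2,4}\Big\{&\varepsilon^\nu\Big[N_\nu(K^2+\xi\delta)+\xi\big(G^{ll}_\nu a^2K^2+G^{lh}_\nu abK+G^{hh}_\nu b^2\big)\Big]\\&+\chi\varepsilon^{\nu-1}\big(Y^l_\nu aK^2+Y^h_\nu bK\big)+\chi^2\varepsilon^{\nu-2}\big(Z^{ll}_\nu a^2K^2+Z^{lh}_\nu abK+Z^{hh}_\nu b^2\big)\Big\},\end{aligned}\tag{6}$$

$$(K,b,\delta)_A=\Big(K_2,\ \frac{zK_1}4,\ -\frac{z^3K_1K_2}6\Big),\qquad (K,b,\delta)_B=\Big(K_1,\ \frac{zK_0}2,\ \frac{z^2K_1(4K_1-zK_0)}6\Big).$$

Equation (6) is to be expanded to the orders stated above. Let $l$, $f$ and $h$ run over unflipped light, flipped light and heavy lines. By Eq. (4), the coefficients are the following sums over graphs with $\nu$ flips:

- $N=\langle1\rangle$ and $G^{ll}=2\sum\langle O_{ll'}\rangle$.
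- $G^{lh}=\sum\langle O_{lh}\rangle$ and $G^{hh}=\langle O_{hh'}\rangle$. Both are doubled in part $A$, where $F_+$ and $F_-$ both contribute.
- $Y^l=\sum\langle O_{fl}\rangle$ and $Y^h=\sum\langle O_{fh}\rangle$.
- $Z^{ll},Z^{lh},Z^{hh}=\sum\langle O_{fi}O_{f'j}\rangle$ on four distinct lines, with $(i,j)$ of the indicated kinds.

In part $B$, a flipped light line can be joined to a charm line only if both flip in the same direction.

**Colour factors.** The overlap of two singlet pairs under a colour permutation $\pi$ is ${\rm sgn}(\pi)$ times $1,-\frac13,\frac13,-1$, according as $0,1,2,3$ quarks leave a baryon. Also $T_i\cdot T_j=P_{ij}/2-1/6$.

Call a pair of lines type I if they start or end in the same baryon, type II if they stay in different baryons, and type III if they are the two exchanged lines. Relative to the graph without gluons, the colour factors of one pair or two disjoint pairs are:

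| | I | II | III | I,I | I,II | I,III | II,II | II,III |
|---|---|---|---|---|---|---|---|---|
| $D$ | −2/3 | 0 | – | 4/9 | 0 | – | 1/18 | – |
| $H,X$ | −2/3 | 1/3 | 4/3 | 4/9 | −2/9 | −8/9 | 11/18 | −1/18 |

**Spin factors.** The singlets in Eq. (5) link the six lines into two open paths $[\dots]$ and possibly closed loops $(\dots)$. A bar marks a line traversed backwards, on which $\boldsymbol\sigma\to-\boldsymbol\sigma$. Pauli matrices are multiplied in path order. A loop gives a normalized trace, and the open paths act on the two baryon spins.

Table I lists all the graphs. Lines 1–3 stay in the first baryon, lines 4–6 stay in the second, and $p,q$ are exchanged. The charm lines are 3 and 6 in $D$ and $X$, and $p$ and $q$ in $H$.

Each weight is a multiplicity times a spin overlap. For $D$ and $H$ the multiplicities are $1,2,1$. For $X$, the 16 chirality assignments of the exchanged quarks give $1,1,2,2,4,4,2$, with a factor $1/4$ from Eq. (5). By Eq. (3), $X$ is needed only at $\kappa=-3$.

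**Table I.** Spin graphs and their flipped light lines. A star marks a line that flips in the same direction as the charm lines.

| | Weight | Graph | Flips in $A$ | Flips in $B$ |
|---|---|---|---|---|
| $D_1$ | 1 | $[1][4](2\bar3)(5\bar6)$ | none | $1,2^*,4,5^*$ |
| $D_2$ | 1 | $[1][4\bar65](2\bar3)$ | $4,5$ | $1,2^*$ |
| $D_3$ | 1/4 | $[1\bar32][4\bar65]$ | all | none |
| $H_1$ | 1/2 | $[1][4](2\bar q5\bar p)$ | none | $1,2^*,4,5^*$ |
| $H_2$ | 1/2 | $[1][4\bar p2\bar q5]$ | $4,5$ | $1,2^*$ |
| $H_3$ | $(1+\kappa)/8$ | $[1\bar q5][4\bar p2]$ | all | none |
| $X_1$ | −1/4 | $[p][q](2\bar3)(5\bar6)$ | none | $2^*,5^*,p,q$ |
| $X_2$ | 1/8 | $[2][5](\bar3q\bar6p)$ | none | $2,5,p^*,q^*$ |
| $X_3$ | 1/4 | $[p\bar6q][5](2\bar3)$ | $p,q$ | $2^*,5$ |
| $X_4$ | −1/8 | $[p][5\bar6q\bar32]$ | $2,5$ | $p,q^*$ |
| $X_5$ | −1/2 | $[p\bar65][q](2\bar3)$ | $p,5$ | $2^*,q$ |
| $X_6$ | 1/4 | $[2][5\bar6q\bar3p]$ | $p,5$ | $2,q^*$ |
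| $X_7$ | −1/8 | $[p\bar65][q\bar32]$ | all | none |

As an example, take $Y_2^l$ for $X_5$ in part $A$. A single Pauli matrix on the loop gives zero, so only $O_{pq}=\frac43\kappa=-4$ and $O_{5q}=-\frac23\kappa=2$ contribute, with sum $-2$. The graphs $X_3,\dots,X_6$ give $4,0,-2,3$, and the weighted sum is $11/4$.

For the two-gluon coefficients, the same four graphs give:

- $Z_2^{ll}$ in both parts: $0,\,-8,\,0,\,-\frac72$.
- $Z_2^{lh}$ in part $A$: $\frac{16}3,\,-\frac{16}3,\,-\frac83,\,\frac{19}6$.
- $Z_2^{lh}$ in part $B$: $8,\,16,\,-4,\,4$.
- $Z_2^{hh}$ in part $A$: $0,\,\frac{13}6,\,0,\,\frac{14}3$.

Table II collects all the sums.

**Table II.** Coefficients of Eq. (6), to be combined as $D-H/3-4f_IX/3$. Those not listed vanish.

| | $D_A$ | $H_A$ | $X_A$ | $D_B$ | $H_B$ | $X_B$ |
|---|---|---|---|---|---|---|
| $N_0$ | 1 | 1/2 | −1/8 | 1/4 | $(1+\kappa)/8$ | −1/8 |
| $N_2$ | 1 | 1/2 | −1/8 | 1 | 1/2 | −1/8 |
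| $N_4$ | 1/4 | $(1+\kappa)/8$ | −1/8 | 1 | 1/2 | −1/8 |
| $G_0^{ll}$ | 0 | $1+\kappa/3$ | 11/4 | −2 | $2\kappa/3$ | 5/4 |
| $G_0^{lh}$ | 8 | 8 | 0 | 2 | $2+2\kappa/3$ | −3/4 |
| $G_0^{hh}$ | 0 | 4 | 1/4 | 0 | $(3-\kappa)/6$ | 1/8 |
| $G_2^{ll}$ | 0 | $-2\kappa/3$ | 2 | −4 | −2 | 11/4 |
| $G_2^{lh}$ | 4 | $4+4\kappa/3$ | 3/2 | 4 | 4 | 0 |
| $G_2^{hh}$ | 0 | 4 | 1/4 | 0 | 2 | 1/8 |
| $G_4^{hh}$ | 0 | $1-\kappa/3$ | 1/4 | 0 | 2 | 1/8 |
| $Y_2^l$ | 0 | $1+\kappa/3$ | 11/4 | 0 | $1+\kappa/3$ | 11/4 |
| $Y_2^h$ | 4 | 4 | 0 | 2 | 2 | 0 |
| $Y_4^h$ | 2 | $2+2\kappa/3$ | −3/4 | 4 | 4 | 0 |
| $Z_2^{ll}$ | 0 | $11\kappa/6$ | 1/8 | 0 | $11\kappa/6$ | 1/8 |
| $Z_2^{lh}$ | −1/3 | $4(1+\kappa)/3$ | 33/8 | 0 | $4\kappa/3$ | 3 |
| $Z_2^{hh}$ | 0 | 4/3 | 43/48 | 0 | 0 | 0 |
| $Z_4^{hh}$ | 25/6 | $14/3+2\kappa$ | −29/48 | 25/6 | 4 | −11/24 |

The table passes two independent checks.

First, $N_0+N_2+N_4$ describes nonrelativistic quarks. Its ratio to the direct value is $7/9$, $22/27$ and $10/9$ for $I=0,1,2$. These are the $\Sigma\Sigma$ Pauli factors of the cluster model [9].

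Second, for $I=2$ Fermi statistics puts $u_Lu_L$ in the colour–spin state $(6,0)$, where $O=-1$. The pairs $u_Ru_R$ and $c_Rc_R$ are either both $(6,0)$ or both $(\bar3,1)$, where $O=-2/3$. In either case, the sum over chirality swaps of one $u_L$ with one $u_R$ gives $-4(-\frac12)(\frac12)=1$. Part $A$ must therefore have $N_2=N_0$ and, with $N_0=1$,

$$G_0^{ll}=Y_2^l=G_0^{hh}-2,\qquad Z_2^{ll}=-G_0^{hh}.$$

The table gives $G_0^{ll}=Y_2^l=-\frac{11}3$, $G_0^{hh}=-\frac53$ and $Z_2^{ll}=\frac53$, as required.

**Spectral densities.** A spin-0 correlator is $C(r)=\int ds\,\rho(s)\Delta(s,r)$, with $\Delta=\sqrt sK_1(\sqrt sr)/(4\pi^2r)$. We use

$$\int d^4x\,r^{2j}\Delta=4^j\,\Gamma(j+1)\Gamma(j+2)\,s^{-j-1}.$$

Put $y=s/(4m_c^2)$ and $\rho=576\,m_c^{14}\varrho/\pi^{10}$. For large enough $j$,

$$\tilde\varrho(j)\equiv\int_1^\infty\frac{dy\,\varrho(y)}{y^{j+1}}=\frac{\int_0^\infty dz\,z^{2j-11}\Phi(z)}{\Gamma(j+1)\Gamma(j+2)}.\tag{7}$$

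Every term of Eq. (6) has the form $z^{2k+\mu-\mu'}K_\mu K_{\mu'}$ with $\mu-\mu'=0$ or 1. The standard Mellin integral of two $K$ functions gives

$$\tilde\varrho^{\,k}_{\mu\mu'}=\frac{\sqrt\pi}4\,\frac{\Gamma(t+\mu)\Gamma(t-\mu')\Gamma(t)}{\Gamma(t+\frac12)\Gamma(j+1)\Gamma(j+2)},\qquad t=j+k-5 .\tag{8}$$

Each density is thus a single Meijer function,

$$\varrho^k_{\mu\mu'}(y)=\frac{\sqrt\pi}4\,G^{3,0}_{3,3}\!\left(\frac1y\,\middle|\,\begin{matrix}1,\ 2,\ k-\frac92\\k-5+\mu,\ k-5-\mu',\ k-5\end{matrix}\right).\tag{9}$$

With $v=\sqrt{1-1/y}$, the case $k=6$ is elementary:

$$\varrho^6_{22}=\frac{v(2y-1)}2,\qquad \varrho^6_{11}=\frac v2,\qquad \varrho^6_{10}=\frac1{4yv}.$$

Higher $k$ follow from $\varrho^{k+1}=(y\varrho^k)''$, understood as a distribution at threshold.

For the tensor current, consider a $1^+$ state. It contributes $\lambda^2(\Delta''+\Delta'/r)/s$ to $C_A+C_B$ and $-2\lambda^2\Delta'/(rs)$ to $C_A-C_B$. A $1^-$ state interchanges these. Hence $C_B$ has density $(\rho_+-\rho_-)/2$ with kernel $\Delta$, while $C_A$ has density $(\rho_++\rho_-)/2$ with $K_1$ replaced by $K_3$. That replacement multiplies the Mellin moment by $(j+2)/j$. Altogether,

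$$\tilde\varrho_{0^\pm}=\tilde\varrho_A\pm\tilde\varrho_B,\qquad \tilde\varrho_{1^\pm}=\frac j{j+2}\,\tilde\varrho_A\pm\tilde\varrho_B .\tag{10}$$

The factor $j/(j+2)$ amounts to $\varrho_A\to\varrho_A-2y^{-2}\int_1^y y'\varrho_A\,dy'$.

Quark–hadron duality and the Borel transform now give

$$M^2=4m_c^2\frac{\mathcal M_1}{\mathcal M_0},\qquad \lambda^2=\frac{2304\,m_c^{16}}{\pi^{10}}\,\mathcal M_0\,e^{M^2/T^2},\qquad \mathcal M_n=\int_1^{s_0/4m_c^2}dy\,y^n\varrho\,e^{-4m_c^2y/T^2}.\tag{11}$$

## 3 Numerical results and discussions

We adopt the inputs and the running of Ref. [6], so that no parameter is retuned. At 1 GeV they are

$$\langle\bar qq\rangle=-(0.24\pm0.01\ {\rm GeV})^3,\qquad m_0^2=0.8\pm0.1\ {\rm GeV}^2,\qquad \langle\alpha_sGG/\pi\rangle=(0.33\ {\rm GeV})^4,$$

and $m_c(m_c)=1.275\pm0.025$ GeV. All channels of one parity share the window that Ref. [6] found for $J_5$ or $J_6$:

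| Parity | Scale (GeV) | $\sqrt{s_0}$ (GeV) | $T^2$ (GeV²) | $m_c$ (GeV) | $10^4\zeta^2$ | $\omega$ | $10^3\xi$ |
|---|---|---|---|---|---|---|---|
| + | 3.2 | 5.55 ± 0.10 | 3.5 ± 0.2 | 1.030 | 7.855 | 0.5884 | 8.67 |
| − | 3.9 | 5.90 ± 0.10 | 3.8 ± 0.2 | 0.995 | 10.35 | 0.6128 | 9.95 |

The integrals were evaluated by hand. For $k\le5$, expanding Eq. (8) in inverse powers of $j-j_0$ gives $y^{-j_0}\varrho$ as a series in $w=\ln y$. We chose $j_0$ to cancel the first correction and integrated with a six-point Gauss rule in $w$. For $k\ge6$, integration by parts reduces the moments to $K_{0,1}(2m_c^2/T^2)$ and small endpoint terms.

For example, at positive parity $\varrho^3_{22}$ and $\varrho^3_{11}$ have $\mathcal M_0=5.729\times10^{-4}$ and $2.610\times10^{-4}$. Their sum times $\zeta^2N_2$, with $N_2=1$, is the dimension-6 entry for $2(0^+)$ in Table III.

**Table III.** Contributions of each dimension to $10^7(\mathcal M_0,\mathcal M_1)$.

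| Dim. | $0(0^+)$ | $1(1^+)$ | $2(0^+)$ | $0(0^-)$ | $1(1^-)$ | $2(0^-)$ |
|---|---|---|---|---|---|---|
| 0 | 1.34, 8.16 | 1.20, 7.27 | 1.93, 11.73 | 5.81, 41.98 | 5.71, 41.10 | 6.93, 50.11 |
| 4 | 0.16, 0.90 | −0.05, −0.27 | −0.26, −1.39 | 0.46, 2.93 | 0.06, 0.31 | −1.09, −7.13 |
| 6 | 4.91, 24.29 | 4.56, 22.40 | 6.55, 32.38 | 7.68, 45.85 | 4.87, 29.37 | 10.24, 61.13 |
| 8 | −1.59, −6.62 | −2.56, −10.63 | −5.77, −24.50 | −2.57, −13.14 | −2.66, −13.88 | −8.57, −44.29 |
| 10 | 0.32, 1.13 | 0.30, 0.97 | 0.75, 2.52 | 0.21, 0.72 | 0.10, 0.20 | 0.82, 3.08 |
| 12 | 0.66, 1.52 | 0.48, 1.03 | 1.11, 2.60 | 0.11, 0.82 | −0.58, −1.15 | 0.77, 2.84 |
| 14 | −0.23, −0.23 | −0.13, −0.07 | −0.42, −0.47 | −0.18, −0.46 | 0.12, 0.01 | −0.42, −0.88 |
| 16 | 0.01, 0.00 | 0.00, −0.01 | 0.03, −0.01 | 0.02, 0.00 | −0.01, −0.01 | 0.03, 0.00 |
| Sum | 5.60, 29.14 | 3.80, 20.70 | 3.92, 22.87 | 11.55, 78.69 | 7.61, 55.96 | 8.71, 64.87 |

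Table IV gives the results. The pole contribution (PC) is $\mathcal M_0$ divided by its value at $s_0=\infty$. It lies between 40% and 60% in every channel. The dimension-16 terms are below 1% of the total.

**Table IV.** Masses, central residues and pole contributions. The last two rows test the calculation through Eq. (2).

| Channel | $M$ (GeV) | $\lambda$ ($10^{-3}$ GeV⁸) | PC | Ref. [6]: $M$, $\lambda$, PC |
|---|---|---|---|---|
| $0(0^+)$ | 4.70 ± 0.09 | 3.5 | 58% | not resolved |
| $1(1^+)$ | 4.81 ± 0.10 | 3.3 | 53% | reported absent |
| $2(0^+)$ | 4.98 ± 0.13 | 4.3 | 44% | not resolved |
| $0(0^-)$ | 5.20 ± 0.07 | 5.6 | 52% | not resolved |
| $1(1^-)$ | 5.40 ± 0.07 | 6.1 | 44% | not studied |
| $2(0^-)$ | 5.43 ± 0.09 | 6.8 | 41% | not resolved |
| $J_5$ mixture | 4.86 | 3.9 | 49% | 4.89, 4.09, 42–56% |
| $J_6$ mixture | 5.34 | 6.3 | 45% | 5.37, 6.65, 40–52% |

The two mixtures agree with Ref. [6] to 0.03 GeV in mass and about 5% in residue, well inside its errors. The small remainder cannot be traced without its unpublished densities. By Eq. (2), the squared mass of the scalar mixture is

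$$M_5^2=0.42\,M_{0(0^+)}^2+0.58\,M_{2(0^+)}^2 .$$

Its closeness to the 4.91 GeV threshold comes from averaging one value below the threshold with one above it.

**Uncertainties.** We propagate the input errors to first order and add them in quadrature. The derivatives with respect to $s_0$ and $T^2$ follow from the endpoint density and from $\mathcal M_2$. The condensate derivatives follow by rescaling the terms of Eq. (6), and the $m_c$ derivative by dimensional analysis. For positive parity, raising the magnitude of each input by its error gives these shifts in MeV:

| | $\sqrt{s_0}$ | $T^2$ | $\langle\bar qq\rangle$ | $m_0^2$ | $m_c$ |
|---|---|---|---|---|---|
| $0(0^+)$ | 59 | 54 | −46 | 20 | 10 |
| $1(1^+)$ | 61 | 45 | −51 | 43 | 12 |
| $2(0^+)$ | 63 | 30 | −71 | 89 | 14 |

The shifts are strongly correlated, so the splittings are better determined than the masses:

$$M_{1(1^+)}-M_{0(0^+)}=0.11\pm0.03\ {\rm GeV},\qquad M_{2(0^+)}-M_{0(0^+)}=0.28\pm0.08\ {\rm GeV}.\tag{12}$$

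These errors assume a common $s_0$ and do not cover the omitted terms of the OPE.

Imposing the energy-scale formula of Ref. [6] channel by channel moves the three masses by less than 0.02 GeV. Imposing its rule $\sqrt{s_0}-M=0.5$–$0.7$ GeV would require a smaller $s_0$ for $I=0$. Since $\partial M/\partial\sqrt{s_0}\simeq0.6$, this would enlarge the scalar splitting.

**Origin of the ordering.** Through dimension 6, the three S-wave masses agree to about 0.02 GeV. The splitting first appears in the mixed condensate. According to Eq. (6), the main dimension-8 term is $-\zeta^2\omega N_2z^8K^2/8$ multiplied by

$$1-\frac{Y_2^l}{8N_2}=\frac{25}{36},\quad\frac{16}{15},\quad\frac{35}{24}\qquad\text{for } I=0,1,2 .\tag{13}$$

For two free baryons this factor is 1. The term removes spectral weight at low $s$, so a larger factor raises the mass. The ordering holds at every truncation from dimension 8 onwards (masses in GeV):

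| Highest dimension | 8 | 10 | 12 | 14 | 16 |
|---|---|---|---|---|---|
| $0(0^+)$ | 4.85 | 4.79 | 4.63 | 4.71 | 4.70 |
| $1(1^+)$ | 5.03 | 4.93 | 4.74 | 4.81 | 4.81 |
| $2(0^+)$ | 5.62 | 5.24 | 4.79 | 5.00 | 4.98 |

It also matches the pattern of the hadronic models [3–5]. The $I=2$ values are the least secure, because their dimension-6 and dimension-8 terms largely cancel.

**Comparison with free baryons.** By the criterion of Ref. [6], a mass below 4.91 GeV marks a molecular candidate. On that criterion $0(0^+)$ and, marginally, $1(1^+)$ qualify. However, multiquark correlators also contain two-hadron contributions [13], so the criterion should be tested.

Keeping only $D$, with $Z_2^{lh}=0$ and $Z_4^{hh}=4$, gives exactly the product of two single-baryon correlators. In the same window, this noninteracting system yields 4.78 GeV for the scalar and 4.76 GeV for the $1^+$. Lying below 4.91 GeV therefore does not establish binding. Measured from these reference values, the shifts are

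$$\delta M=-0.08,\quad+0.05,\quad+0.20\ {\rm GeV}\qquad\text{for } I=0,1,2 .\tag{14}$$

Only the isoscalar lies below its free reference.

The same test applies to the $0^-$ baryonium of Ref. [6]. Its printed correlator has no self-contractions, so it is the $I=2$ correlator with charm annihilation neglected. It equals half of our free scalar correlator, apart from two-gluon terms with colour factor $1/18$. Extrapolating our free result linearly to its window, $\sqrt{s_0}=5.60$ GeV and $T^2=3.8$ GeV², gives 4.88 GeV. This is the mass reported there.

**Decays.** The $\Xi_{cc}N$ threshold is at 4.56 GeV, using the ground-state nucleon mass of 0.94 GeV in place of the 1.44 GeV used in Ref. [6]. Quark rearrangement into $\Xi_{cc}N$ is thus open for $0(0^+)$ and $1(1^+)$, releasing about 0.14 and 0.25 GeV. These two channels can also decay into $\Lambda_c\Lambda_c$ and $\Lambda_c\Sigma_c$, respectively. Isospin forbids all three modes for $I=2$.

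## 4 Conclusions

We have separated the $\Sigma_c\Sigma_c$ sum rules by isospin and obtained six spectral densities in closed form up to dimension 16. Two earlier conclusions change. The $1^+$ channel has a nonzero sum rule, with $I=1$ and $M=4.81\pm0.10$ GeV. The near-threshold scalar splits into an isoscalar at $4.70\pm0.09$ GeV and an isotensor at $4.98\pm0.13$ GeV. The pseudoscalar splits in the same direction, into 5.20 and 5.43 GeV, and the isovector $1^-$ mass is 5.40 GeV.

The selection rule and Eqs. (2) and (3) are exact. The masses rest on the usual pole-plus-continuum ansatz and on the stated truncation, and they do not prove that poles exist. The isoscalar $0^+$ is the best candidate, and $\Lambda_c\Lambda_c$ and $\Xi_{cc}N$ are the natural channels in which to look for it. We have not treated the $1^-$ dibaryons with $I=0,2$, the annihilation terms of baryonium, or radiative corrections.
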